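\documentclass[11pt]{article}
\usepackage[colorlinks, citecolor=blue, linkcolor=black]{hyperref}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{THEOREM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fn}{\mathbb{F}[x_1,\ldots,x_n]}
\newcommand{\ab}{\bar{a}}
\newcommand{\xb}{\bar{x}}
\newcommand{\yb}{\bar{y}}
\newcommand{\eqdef}{\stackrel{\Delta}{=}}

\begin{document}

\title{Characterizing Arithmetic Read-Once Formulae by Isosceles Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{read-once polynomial} is one that has a $\{+,\times\}$-formula in which no
variable is used twice. Volkovich proved that, over a field with at least $1.5n^3$
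elements, an $n$-variate multilinear polynomial is read-once exactly when all of its
trivariate restrictions are. We give a short, self-contained proof, based on a coloring
of the pairs of variables that has no rainbow triangle. The proof needs only seven field
elements, regardless of $n$. A separate argument shows that four elements suffice and
that three do not.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An arithmetic formula is \emph{read-once} if no two of its leaves carry the same variable,
and the polynomial it computes is then called a \emph{read-once polynomial} (ROP).
These polynomials are multilinear, and they are a basic test case for reconstruction and
identity testing \cite{BHH95,SV14}.

Volkovich \cite{Vol16} discovered that being a ROP is a local property. Following him, we
call $P \in \Fn$ \emph{$\ab$-three-locally read-once}, for $\ab \in \F^n$, if for every
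three-element set $I$ of indices, substituting $x_\ell = a_\ell$ for all $\ell \notin I$
turns $P$ into a ROP. His main theorem is the following statement, with $1.5n^3$ in place
of $7$.

\begin{THEOREM}
\label{THM:all}
Let $|\F| \geq 7$. A multilinear $P \in \Fn$ is a ROP if and only if it is
$\ab$-three-locally read-once for every $\ab \in \F^n$.
\end{THEOREM}

He also proved the next, quantitative, statement, for $V = \F$ and with $1.5n^4$ in place
of $6n$.

\begin{THEOREM}
\label{THM:frac}
Let $0 < \varepsilon \leq 1$ and let $V \subseteq \F$ be a finite set with
$|V| > 6n/\varepsilon$. A multilinear $P \in \Fn$ is a ROP if and only if it is
$\ab$-three-locally read-once for at least an $\varepsilon$ fraction of the points
$\ab \in V^n$.
\end{THEOREM}

These contain the original statements: for $n \geq 3$ our hypotheses are weaker, and for
$n \leq 2$ every multilinear polynomial over every field is a ROP. We obtain both
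theorems from a criterion that mentions neither assignments nor the size of the field.
Write $P_i$ and $P_{ij}$ for the first and second partial derivatives of $P$. A triple
$\{i,j,k\}$ of distinct indices is \emph{isosceles} for $P$ if at least two of its three
\emph{products}
\[
P_i P_{jk}, \qquad P_j P_{ik}, \qquad P_k P_{ij}
\]
are equal as polynomials. We call $P$ \emph{isosceles} if every triple is.

\begin{THEOREM}
\label{THM:iso}
Over any field, a multilinear polynomial is a ROP if and only if it is isosceles.
\end{THEOREM}

As a supplement, we use the criterion to find the exact field size needed in
Theorem~\ref{THM:all}, which was left open in \cite{Vol16}.

\begin{THEOREM}
\label{THM:sharp}
The equivalence in Theorem~\ref{THM:all} holds over $\F$ for all $n$ if and only if
$|\F| \geq 4$.
\end{THEOREM}

\subsection{Techniques}

Give the pair $\{i,j\}$ the ``color'' $P - P_iP_j/P_{ij}$. This is a rational function in
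which neither $x_i$ nor $x_j$ appears. If $P$ is isosceles, then no triangle has three
different colors. It follows that either $P$ is a sum of variable-disjoint polynomials, or
one color $c$ is present at every vertex. Such a color contains no variable at all, so it
is a field element. The identity $(P-c)P_{ij} = P_iP_j$ now shows that $P-c$ factors, and
we recurse on the factors.

\subsection{Related Work}

The only earlier proof that we know of is the one in \cite{Vol16}. It builds a polynomial
$\Phi(P)$ in $2n$ variables whose non-zeros preserve the structure of $P$ under
restrictions, and it then restores the restricted variables one at a time. Each step
reconciles the decompositions of two or three restrictions by a case analysis, and relies
on a factorization criterion from \cite{SV10,SV14}. Our proof uses none of these steps:
the induction involves no assignment, and an assignment is chosen only at the end, for a
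single triple.

Several ingredients are borrowed. The polynomial $PP_{ij} - P_iP_j$ is the
\emph{commutator} of Shpilka and Volkovich \cite{SV10,SV14}. Its quotient by $P_{ij}$,
which is our color, occurs in the proof of \cite[Lemma~3.2]{Vol16}, and
Lemma~\ref{lem:color}(3) below is a weak form of their criterion. The graph of pairs with
$P_{ij} \neq 0$ is the \emph{gate graph} of \cite{SV14,Vol16}.

The equation $P_iP_{jk} = P_jP_{ik}$ is Leontief's classical separability condition
\cite{Leo47}. Farhoodi, Filom, Jones and Kording \cite{FFJK19} used it to describe the
analytic and the bit-valued functions computable on a \emph{given} binary tree; the tree
dictates which two products agree in each triple. In Theorem~\ref{THM:iso} no tree is
given, and no consistency between the triples is assumed.

Colorings without rainbow triangles go back to Gallai \cite{Gal67}, and Gurvich
\cite{Gur09} related a subclass of them to Boolean read-once functions.
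Lemma~\ref{lem:graph} is a small variation on the known fact that such colorings have a
monochromatic spanning tree, and it uses the standard argument about monochromatic
components; see \cite{GS04}. Our contribution is the observation that the commutator
quotients form such a coloring, in which a spanning color has to be a constant.

\subsection{Organization}

Section~\ref{sec:prelim} proves three standard facts, and Section~\ref{sec:color} defines
the coloring. Section~\ref{sec:main} proves Theorems~\ref{THM:all}--\ref{THM:iso}, and
then recovers the formulation of \cite{Vol16} in terms of $\Phi(P)$.
Section~\ref{sec:lower}, on which nothing else depends, proves Theorem~\ref{THM:sharp}.

\section{Preliminaries}
\label{sec:prelim}

Let $[n] = \{1,\ldots,n\}$. Subscripts on the letters $P,Q,W,g,h$ always denote formal
partial derivatives, and equalities between polynomials are formal identities. A rational
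function is \emph{free of} $x_i$ if $x_i$ does not appear in it when it is written in
lowest terms. For multilinear $P$ and $i \neq j$, we have $P_i = 0$ iff $P$ is free of
$x_i$, and $P_{ij} = 0$ iff no monomial of $P$ contains both $x_i$ and $x_j$.

\subsection{Edge Colorings}

A triangle is \emph{rainbow} if its edges have three different colors. We single out one
color, denoted $\infty$, and call all the others \emph{finite}.

\begin{lemma}
\label{lem:graph}
Let $n \geq 2$, and color the edges of the complete graph on $[n]$ with no rainbow
triangle. If the edges with finite colors connect $[n]$, then so do the edges of a single
finite color.
\end{lemma}

\begin{proof}
Choose a finite color $c$ and a connected component $S$ of the graph of $c$-colored edges
so that $|S|$ is as large as possible. Suppose that $S \neq [n]$. Then some $v \notin S$
is joined to $S$ by an edge of a finite color $c'$. No edge from $v$ to $S$ has color $c$.
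Hence, for every $c$-colored edge $ij$ in $S$, the edges $vi$ and $vj$ have the same
color, as otherwise $vij$ would be rainbow. Since the $c$-colored edges connect $S$, all
edges from $v$ to $S$ have color $c'$. Thus $S \cup \{v\}$ is connected in color $c'$,
contradicting the choice of $S$.
\end{proof}

\subsection{Zeros of Polynomials}

\begin{lemma}[\cite{Zip79}]
\label{lem:zeros}
Let $0 \neq R \in \Fn$ have degree at most $d$ in each variable, and let $V \subseteq \F$
be finite with $|V| > d$. Then $\Pr_{\ab \in V^n}[R(\ab) \neq 0] \geq (1 - d/|V|)^n$.
\end{lemma}

\begin{proof}
By induction on $n$, the leading coefficient of $R$ in $x_n$ is non-zero at
$(a_1,\ldots,a_{n-1})$ with probability at least $(1-d/|V|)^{n-1}$. When it is, at most
$d$ values of $a_n$ give $R(\ab) = 0$.
\end{proof}

\subsection{Read-Once Polynomials}

A formula is a binary tree with $+$ or $\times$ at each gate and a variable or a field
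element at each leaf. Replacing variables by field elements keeps a formula read-once, so
restrictions of ROPs are ROPs.

\begin{observation}
\label{obs:top}
A ROP $P$ that contains at least two variables has the form $g+h$ or $gh+c$, where $g,h$
are non-constant and variable-disjoint and $c$ is a field element.
\end{observation}

\begin{proof}
Start at the root, and whenever one input of the current gate computes a constant, move to
the other input. The polynomial $f$ at the current node always satisfies
$P = \alpha f + \beta$ for some constants $\alpha \neq 0$ and $\beta$. So the walk stops at
a gate, rather than a leaf, and both inputs of this gate are non-constant. Absorb $\alpha$
and $\beta$ into $g$, $h$ and $c$.
\end{proof}

\section{The Coloring $c_{ij}$}
\label{sec:color}

\begin{definition}
For a multilinear $P \in \Fn$ and $i \neq j$, the \emph{color} of the pair $\{i,j\}$ is
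\[
c_{ij} \eqdef P - \frac{P_iP_j}{P_{ij}} \in \F(x_1,\ldots,x_n) \quad \text{if } P_{ij} \neq 0,
\qquad\qquad c_{ij} \eqdef \infty \quad \text{if } P_{ij} = 0 .
\]
\end{definition}

\begin{lemma}
\label{lem:color}
The colors have the following properties.
\begin{enumerate}
\item A finite color $c_{ij}$ is free of $x_i$ and $x_j$.
\item If $\{i,j,k\}$ is isosceles and $P_i,P_j,P_k \neq 0$, then the triangle $ijk$ is not
rainbow.
\item If $c_{ij} = c \in \F$, then $P = gh + c$ for some non-constant, variable-disjoint,
multilinear $g$ and $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $P = Ax_ix_j + Bx_i + Cx_j + D$ with $A,B,C,D$ free of $x_i$ and $x_j$. Then
\[
c_{ij} = P - (Ax_j+B)(Ax_i+C)/A = D - BC/A .
\]

(2) Say $P_iP_{jk} = P_jP_{ik}$. Then either $P_{ik} = P_{jk} = 0$, or both are non-zero
and $P_i/P_{ik} = P_j/P_{jk}$. In either case $c_{ik} = c_{jk}$.

(3) We have $(P-c)P_{ij} = P_iP_j$. The polynomials $P_i$ and $P_j$ are non-zero, because
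$P_{ij}$ is, and they have smaller degree than $P-c$. So $P-c$ divides their product but
neither of them. By unique factorization $P-c$ is reducible, say $P - c = gh$ with $g,h$
non-constant. Finally, $\deg_{x_\ell} g + \deg_{x_\ell} h \leq 1$ for every $\ell$.
\end{proof}

\section{Main}
\label{sec:main}

We first prove the criterion, and then deduce the two local characterizations.

\begin{proof}[Proof of Theorem~\ref{THM:iso}]
Let $P$ be a ROP and consider a triple, say $\{1,2,3\}$. If $P$ is free of one of
$x_1,x_2,x_3$, then all three products vanish. Otherwise, apply Observation~\ref{obs:top}
to $P$ as a trivariate ROP over $\K = \F(x_4,\ldots,x_n)$. After renaming, $P = g+h$ or
$P = gh+c$ with $g \in \K[x_1,x_2]$, $h \in \K[x_3]$ and $c \in \K$. The products
$P_1P_{23}$ and $P_2P_{13}$ are both $0$ in the first case, and both $g_1g_2hh_3$ in the
second.

Conversely, let $P \in \Fn$ be multilinear and isosceles. We use induction on $n$, the
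case $n \leq 1$ being clear. We may assume that every $P_i$ is non-zero, since otherwise
we can drop a variable. By Lemma~\ref{lem:color}(2), there is no rainbow triangle.

\smallskip\noindent
\textbf{Case 1:} The edges with finite colors do not connect $[n]$. Then $[n]$ splits into
two non-empty parts such that no monomial of $P$ meets both. Hence $P = g+h$, where $g$
and $h$ are multilinear polynomials in the variables of the respective parts.

\smallskip\noindent
\textbf{Case 2:} They do connect $[n]$. By Lemma~\ref{lem:graph}, some finite color $c$ is
present at every vertex. By Lemma~\ref{lem:color}(1), $c$ is free of every variable, so
$c \in \F$. By Lemma~\ref{lem:color}(3), $P = gh + c$ with $g,h$ non-constant,
variable-disjoint and multilinear.

\smallskip
For a triple of variables of $g$, the three products of $P$ are those of $g$ multiplied by
$1$ (in Case~1) or by $h^2 \neq 0$ (in Case~2). So $g$ is isosceles, and likewise $h$. By
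induction both are ROPs. They share no variable, so $P$ is a ROP.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{THM:all} and~\ref{THM:frac}]
A ROP is $\ab$-three-locally read-once for every $\ab$. Suppose that $P$ is not a ROP. By
Theorem~\ref{THM:iso}, some triple, say $\{1,2,3\}$, is not isosceles. That is,
\[
R \eqdef (P_1P_{23} - P_2P_{13})(P_2P_{13} - P_3P_{12})(P_3P_{12} - P_1P_{23})
\]
is a non-zero polynomial. Its degree in each variable is at most $6$.

Substituting values for $x_4,\ldots,x_n$ commutes with differentiating by $x_1,x_2,x_3$.
Hence, whenever $R(\ab) \neq 0$, the restriction $P(x_1,x_2,x_3,a_4,\ldots,a_n)$ is not
isosceles, and so is not a ROP. By Lemma~\ref{lem:zeros}, for any finite $V \subseteq \F$
with $|V| \geq 7$ this happens for at least a $(1-6/|V|)^n$ fraction of $\ab \in V^n$.
This fraction is positive, which proves Theorem~\ref{THM:all}. If $|V| > 6n/\varepsilon$,
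it is at least $1 - 6n/|V| > 1-\varepsilon$, which proves Theorem~\ref{THM:frac}.
\end{proof}

This completes the proof of the characterization. For completeness, we show that the
criterion also yields \cite[Theorem~4.8]{Vol16}, which names a specific set of good
assignments. For distinct $i,j,k$, put
\[
\Delta_{ij} \eqdef PP_{ij} - P_iP_j, \qquad
B_{ij,k} \eqdef \Delta_{ij} \cdot (P_{ij}|_{x_k = y_k}) - P_{ij} \cdot (\Delta_{ij}|_{x_k = y_k}).
\]
(In \cite{Vol16} the latter is written $B^J_{i,j}(P)$, with $J = [n] \setminus \{i,j,k\}$.)
The polynomial $\Phi(P)(\xb,\yb)$ is the product of those $P_i$, $P_{ij}$ and $B_{ij,k}$
that are non-zero.

\begin{corollary}
Let $P \in \Fn$ be multilinear, and let $\ab \in \F^n$ satisfy $\Phi(P)(\ab,\yb) \neq 0$.
Then $P$ is a ROP if and only if it is $\ab$-three-locally read-once.
\end{corollary}

\begin{proof}
By hypothesis, any $P_{ij}$ or $B_{ij,k}$ that vanishes at $\xb = \ab$ is zero. It is
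enough to show that if $Q = P(x_1,x_2,x_3,a_4,\ldots,a_n)$ is a ROP, then $\{1,2,3\}$ is
isosceles for $P$. By Observation~\ref{obs:top}, after renaming, either
$Q_{13} = Q_{23} = 0$, or $Q = g(x_1,x_2)h(x_3) + c$ with $Q_{13} \neq 0$. In the first
case $P_{13} = P_{23} = 0$ and we are done.

In the second case $P_{13} \neq 0$ and $QQ_{13} - Q_1Q_3 = cQ_{13}$. So $B_{13,2}$ vanishes
at $\xb = \ab$, and is therefore zero. This says that $c_{13} = \Delta_{13}/P_{13}$ is free
of $x_2$. By Lemma~\ref{lem:color}(1) it lies in $\K = \F(x_4,\ldots,x_n)$. By
Lemma~\ref{lem:color}(3) over $\K$, $P - c_{13}$ is a product of two variable-disjoint
multilinear polynomials in at most two variables each. So $P$ is a trivariate ROP over
$\K$, and $\{1,2,3\}$ is isosceles.
\end{proof}

\section{Lower Bounds \& Discussion}
\label{sec:lower}

We now ask how far the bounds on the field can be lowered. The next two subsections
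together prove Theorem~\ref{THM:sharp}.

\subsection{Lower Bounds on the Field Size}

For $\F_2$ we use the example $W = \prod_{i=1}^n (x_i-1) + \prod_{i=1}^n x_i$ of
\cite{Vol16}, with $n \geq 4$. We have
\[
W_1W_{23} - W_2W_{13} = (x_1-x_2)\prod_{\ell \geq 4} x_\ell(x_\ell-1) \neq 0,
\]
so by symmetry $W$ is not isosceles, and is not a ROP over any field. However, setting a
variable to $0$ or $1$ kills one of the two summands. Hence $W$ is $\ab$-three-locally
read-once whenever at least four coordinates of $\ab$ lie in $\{0,1\}$. Over $\F_2$ this
holds for every $\ab$.

If $|\F| \leq n/4$, the number of such coordinates of a random $\ab$ has mean
$\mu \geq 8$ and variance at most $\mu$. By Chebyshev's inequality it is at least four
with probability at least $1/2$. So for $\varepsilon = 1/2$, the bound in
Theorem~\ref{THM:frac} is optimal up to a constant factor.

Over $\F_3$, take
\[
P = x_1x_2x_3 + x_1x_2x_4 + x_1x_3x_4 + x_2x_3x_4 + (x_1-x_2)(x_3-x_4).
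\]
Setting $x_4 = 0, 1, -1$ gives, respectively, the ROPs
\[
x_3(x_1x_2 + x_1 - x_2), \qquad (x_2-1)(x_1x_3 + x_1 + 1) + 1, \qquad
(x_1+1)(x_2x_3 - x_2 + 1) - 1 .
\]
The permutations $(12)(34)$ and $(13)(24)$ fix $P$ and generate a transitive group, so
every trivariate restriction of $P$ is a ROP. Yet at $x_1=x_2=x_3=0$, the products of
$\{1,2,3\}$ become the distinct polynomials $x_4 - x_4^2$, $x_4 + x_4^2$ and $0$. So $P$
is not a ROP.

\subsection{A Matching Upper Bound}

\begin{lemma}
The equivalence in Theorem~\ref{THM:all} holds whenever $|\F| \geq 4$.
\end{lemma}

\begin{proof}
Let $P$ be a counterexample with $n$ minimal. Then $n \geq 4$, $P$ is not isosceles, and
every restriction $P|_{x_\ell = t}$ is isosceles. Take any triple that is not isosceles,
say $\{1,2,3\}$, and put
\begin{gather*}
T_1 = P_1P_{23}, \qquad T_2 = P_2P_{13}, \qquad T_3 = P_3P_{12}, \\
M_1 = P_1P_{123} - P_{12}P_{13}, \qquad M_2 = P_2P_{123} - P_{12}P_{23}.
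\end{gather*}
View these as polynomials of degree at most $2$ in $x_4$, over the field $\K$ of rational
functions in the other variables. A \emph{root} will mean a root that lies in $\F$. A root
of a polynomial is also a root of its derivatives by $x_1,x_2,x_3$. Since
$M_i = \partial(T_i - T_j)/\partial x_i$ for $j \neq i$, every root of $T_i - T_j$ is a
root of $M_i$.

Every element of $\F$ is a root of one of the three non-zero differences $T_i - T_j$. So
one of them, say $T_1 - T_2$, has two distinct roots $\alpha,\beta$. Let $\gamma,\delta$
be two further elements of $\F$. They are not roots of $T_1 - T_2$. Since a root of $P_1$,
$P_2$ or $P_3$ is a root of every $T_i$,
\begin{equation}
\label{eq:noroot}
\text{neither $\gamma$ nor $\delta$ is a root of $P_1$, $P_2$ or $P_3$.}
\end{equation}
Exchanging the indices $1$ and $2$ if necessary, $\gamma$ is a root of $T_1 - T_3$. Then
$M_1$ has three roots, so $M_1 = 0$. Also $M_2$ has the roots $\alpha,\beta$, so
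$M_2 = -\lambda(T_1 - T_2)$ for some $\lambda \in \K$. The identity
$P_{12}(T_1 - T_2) = P_2M_1 - P_1M_2$ now gives $P_{12} = \lambda P_1$, and therefore
\[
T_1 - T_3 = P_1 (P_{23} - \lambda P_3).
\]
The last factor has degree at most $1$, so by \eqref{eq:noroot}, $\gamma$ and $\delta$
cannot both be roots of $T_1 - T_3$. Thus $\delta$ is a root of $T_2 - T_3$, and so it is
a third root of $M_2$. Hence $\lambda = 0$ and $P_{12} = 0$. As the triple was arbitrary,
every triple that is not isosceles contains a pair with $P_{ij} = 0$.

Now $T_2 - T_3 = P_2P_{13}$. By \eqref{eq:noroot}, the non-zero polynomial $P_{13}$ has
the root $\delta$, so $P_{134} \neq 0$. Then $P_{13},P_{14},P_{34}$ are all non-zero, and
$\{1,3,4\}$ must be isosceles. Consequently,
\[
P_3P_{14} = P_4P_{13} \qquad \text{or} \qquad P_1P_{134} = P_{14}P_{13};
\]
the second equation is the derivative by $x_1$ of either of the two other possible
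equalities between the products. Both right-hand sides have the root $\delta$, while
$P_{14}$ and $P_{134}$ are non-zero elements of $\K$. So $\delta$ is a root of $P_3$ or of
$P_1$, contradicting \eqref{eq:noroot}.
\end{proof}

\subsection{Open Questions}

We have not determined the best dependence on $\varepsilon$ in Theorem~\ref{THM:frac}.
Volkovich \cite{Vol16} also conjectured a local characterization of multilinear read-$k$
formulae. Is there an analogue of Theorem~\ref{THM:iso} for $k = 2$, or for sums of two
ROPs?

\end{document}
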